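# Large excluded minors for dyadic and quinary matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct excluded minors for the class of GF(5)-representable matroids with 17 and with 18 elements. The largest previously known has 16 elements. The constructions come from a normal form for excluded minors for the class of dyadic matroids. We prove that those with at least ten elements that become quaternary when two complementary circuit-hyperplanes are relaxed are precisely the matroids of certain square matrices of powers of one indeterminate.

## 1. Introduction

Excluded-minor characterisations are known for the matroids representable over GF(2), GF(3) and GF(4) [6, 11], for the near-regular matroids [8], and for the 2-regular matroids [3, 4]. In all of these, every excluded minor has at most eight elements.

Three classes stand next in line: the quinary (that is, GF(5)-representable) matroids, the dyadic matroids, and the class $\mathcal M_4$ of matroids representable over every field with at least four elements. Results announced by Geelen, Gerards and Whittle [7] imply that each has finitely many excluded minors. The plan for finding them is to bound their size and then enumerate [2, 13]. Brettell, Clark, Oxley, Semple and Whittle [2] reduced the first step to the study of fragile matroids, and observed that for dyadic matroids the relevant fragile class is not understood.

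Computation shows how far the second step must reach. There are 564 excluded minors for GF(5) with at most nine elements [10], and 2128 with ten [1]. Brettell and Pendavingh [4] found all excluded minors for dyadic matroids with at most 15 elements. The largest three are called $N_1$, $N_2$ and $N_3$. They also found one, $N_4$, with 16 elements. This is the largest known excluded minor for GF(5), and it is far beyond the range of exhaustive search over that field [1]. We prove the following.

**Theorem 1.1.** *The class of quinary matroids has excluded minors with 17 and with 18 elements. The class $\mathcal M_4$ has an excluded minor with 17 elements.*

The proof needs no computer. It rests on an explanation of the large dyadic examples, which have two disjoint circuit-hyperplanes [4]. Let $m$ be an integer matrix of order $r$, and let $t^m$ be the matrix with entries $t^{m_{xy}}$. We call $m$ *critical* if

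* every non-zero subdeterminant of $t^m$ of order $k$, with $0<k<r$, has the form $\pm t^a(t+1)^b(t-1)^{k-1}$, and
* $\det t^m$ has the form $\pm t^a(t+1)^b(t-1)^{r-1}(t+2)$.

A critical matrix determines a ternary matroid $M(m)$ on $2r$ elements, defined in the next section.

**Theorem 1.2.** *For a matroid $M$ with at least ten elements, the following are equivalent:*

1. *$M$ is an excluded minor for the class of dyadic matroids, and $M$ has two complementary circuit-hyperplanes such that relaxing both gives a quaternary matroid;*
2. *$M\cong M(m)$ for a critical matrix $m$.*

*Critical matrices exist of orders 5, 6, 7 and 8. In particular, $N_1$, $N_2$ and $N_3$ satisfy these conditions.*

This falls short of an excluded-minor characterisation of dyadic matroids. We do not prove that every large excluded minor has the relaxation in (1), and we do not bound the order of a critical matrix.

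Complementary circuit-hyperplanes play a similar role in the work of Geelen, Gerards and Kapoor [6], and in that of Mayhew, Oporowski, Oxley and Whittle [9] on matroids that are binary or ternary. Our encoding of a circuit-hyperplane by a bordered matrix is the one used by Clark, Oxley and van Zwam [5]. The gluing in Section 4 is a form of the companion-matrix method [2, 6].

## 2. Preliminaries and the main theorems

Terminology follows Oxley [11]. Two representations are *equivalent* if they differ by row operations and column scaling.

### Relaxations

Let $M'$ be obtained from $M$ by relaxing a circuit-hyperplane $X$, let $C$ be independent, and let $D$ be coindependent and disjoint from $C$. Then $M/C\backslash D=M'/C\backslash D$ unless $C\subseteq X$ and $D\cap X=\emptyset$. We use this without further comment.

### Representation theory

Let $\mathcal F=\{F_7^-,(F_7^-)^*,P_8\}$. Each member of $\mathcal F$ is non-binary and uniquely representable over $\mathbb Q$.

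**Theorem 2.1** (Whittle [14, 15]).

1. *A matroid is near-regular if and only if it is dyadic and quaternary.*
2. *Two representations of a 3-connected ternary matroid over a field are equivalent if they agree on a $U_{2,4}$-minor.*
3. *Two GF(5)-representations of a 3-connected matroid are equivalent if they agree on a $U_{2,5}$- or $U_{3,5}$-minor.*

**Theorem 2.2** ([6]). *A ternary matroid that is not quaternary has a minor in $\mathcal F$. If it is 3-connected and has more than twelve elements, then it has an $F_7^-$- or $(F_7^-)^*$-minor.*

**Theorem 2.3** ([8]). *Every excluded minor for the class of near-regular matroids has at most eight elements.*

**Theorem 2.4** ([4]). *The only excluded minors for the class of dyadic matroids with between 9 and 15 elements are $N_1$, $N_2$ and $N_3$.*

An element $p$ of a partial field is *fundamental* if $1-p$ is also in the partial field. For $p\ne0,1$, its *associates* are the elements obtained from it by repeatedly applying $p\mapsto1-p$ and $p\mapsto1/p$. We use the Lift Theorem of Pendavingh and van Zwam [12] in the following form; see also [4, Section 3].

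**Theorem 2.5.** *Let $\varphi:\mathbb P\to\mathbb P'$ be a homomorphism of partial fields, where $1+1\notin\mathbb P'$. Let $\Phi$ be a set of fundamental elements of $\mathbb P$ that is closed under taking associates. Suppose that $\varphi$ is injective on $\Phi$, and that $\varphi(p_1p_2p_3)=1$ implies $p_1p_2p_3=1$ for $p_1,p_2,p_3\in\Phi$. If $A$ is a $\mathbb P'$-matrix with all cross ratios in $\varphi(\Phi)\cup\{0,1\}$, then $A$ is scaling equivalent to $\varphi(A')$ for some $\mathbb P$-matrix $A'$.*

Throughout, $t$ is an indeterminate and $u=-1-t$. The partial field $\mathbb K_2$ has group $\langle-1,t,u,t-1\rangle$. Its fundamental elements, other than 0 and 1, are the eighteen associates of $-t$, $t$ and $t^2$ [12].

### Critical matrices

By a *unit* we mean a unit $\pm t^au^b$ of the ring $R=\mathbb Z[t,t^{-1},u^{-1}]$. For an $X\times Y$ integer matrix $m$, and sets $I\subseteq X$ and $J\subseteq Y$ of the same size $k\ge1$, put
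$$\Delta_m[I,J]=\frac{\det t^m[I,J]}{(t-1)^{k-1}}\in R.$$
Thus $m$ is critical when $\Delta_m[X,Y]$ is a unit times $u-1$, and every other $\Delta_m[I,J]$ is zero or a unit.

Suppose $m$ is critical of order $r\ge3$. Regard $X$ as a basis of a vector space over $\mathbb Q(t)$, and for $y\in Y$ set
$$y=\frac1{t-1}\sum_{x\in X}t^{m_{xy}}x. \tag{1}$$
Let $N(m)$ be the resulting matroid on $X\cup Y$. Multiplying its maximal subdeterminants by $t-1$ gives Plücker coordinates
$$p_X=t-1,\qquad p_{(X-I)\cup J}=\pm\Delta_m[I,J].$$
These lie in $R$, and some are units. So we may specialise $t$ to any field element other than $0$ and $-1$. The bases are unchanged, except that $X$ is lost when $t=1$ and $Y$ is lost when $t=-2$. In GF(3) these two values coincide. We define $M(m)$ to be the matroid obtained at $t=1$ over GF(3).

Write $C_{xy}=\Delta_m[X-x,Y-y]$. For every square $m$ of order at least three, the Desnanot–Jacobi identity gives
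$$\Delta_m[X,Y]\;\Delta_m[X-\{x,x'\},Y-\{y,y'\}]=\pm(C_{xy}C_{x'y'}-C_{xy'}C_{x'y}). \tag{2}$$

**Lemma 2.6.** *The sets $X$ and $Y$ are circuit-hyperplanes of $M(m)$, and relaxing both gives $N(m)$. Moreover, $N(m)\in\mathcal M_4$.*

*Proof.* Every set obtained from $X$ by one exchange is a basis. The same holds for $Y$ provided no $C_{xy}$ is zero. Suppose $C_{xy}=0$. As $t^m$ is non-singular, there are $x'$ and $y'$ with $C_{xy'}C_{x'y}\ne0$. By (2), $u-1$ then divides a unit; a contradiction. Finally, every field with at least four elements has an element outside $\{0,-1,1,-2\}$. ∎

### The main theorems

**Theorem 2.7.** *If $m$ is critical of order at least five, then $M(m)$ is an excluded minor for the class of dyadic matroids. Conversely, a matroid with at least 16 elements that satisfies Theorem 1.2(1) is isomorphic to $M(m)$ for a critical matrix $m$.*

**Theorem 2.8.** *There is a critical matrix $m$ of order eight such that*

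1. *some single-element extension of $N(m)$ is an excluded minor both for the class of quinary matroids and for $\mathcal M_4$, and*
2. *replacing two elements of $N(m)$ by a suitably placed 4-element circuit-cocircuit gives an excluded minor for the class of quinary matroids.*

Theorem 2.8 implies Theorem 1.1. In Section 3 we study the minors in which a given circuit-hyperplane survives, and in Section 4 we prove Theorem 2.7. In Section 5 we exhibit four critical matrices and deduce Theorem 1.2. Theorem 2.8 is proved in Section 6.

## 3. Faces

Let $X$ be a circuit-hyperplane of a matroid $M$, with complement $Y$. For non-empty $I\subseteq X$ and $J\subseteq Y$, we call
$$M/(X-I)\backslash(Y-J)$$
the *$X$-face* with *rows* $I$ and *columns* $J$. It has $I$ as a circuit-hyperplane. The face that omits just the element $e$ is a *facet*, denoted $K_e$.

Every representation of a face over a field $\mathbb F$ is equivalent to one in $(\mathbb F^I/\langle\mathbf1\rangle)\oplus\mathbb F$ of the form
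$$x\mapsto(e_x,0),\qquad y\mapsto(\mu_{\bullet y},1),$$
where $\mu$ is an $I\times J$ matrix. We say that $\mu$ *represents* the face. Its submatrices represent the smaller faces. The equivalence class determines $\mu$ up to adding constants to rows and columns and multiplying by a non-zero scalar. For $|I'|=|J'|\ge1$, the Plücker coordinate of $(I-I')\cup J'$ is, up to sign,
$$\det\begin{pmatrix}\mu[I',J']&\mathbf1\\ \mathbf1^T&0\end{pmatrix}. \tag{3}$$

The *difference* of a $2\times2$ submatrix is $\mu_{xy}+\mu_{x'y'}-\mu_{xy'}-\mu_{x'y}$. Whether it vanishes depends only on the matroid. If it does not vanish, we can *normalise* $\mu$ there, by making row $x$ and column $y$ zero and $\mu_{x'y'}=1$. Equivalent matrices that are normalised at the same place are equal.

A *pentad* is a $2\times3$ or $3\times2$ face in which all three differences are non-zero. It is a parallel extension or a series extension of $U_{2,4}$, and its relaxation is $U_{2,5}$ or $U_{3,5}$.

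For the rest of this section, $M$ is ternary of rank $r\ge5$, and $Y$ is also a circuit-hyperplane. Thus both $X$ and $Y$ are cocircuits, and $\lambda_M(X)=r-2$.

**Lemma 3.1.** *Let $K$ be a face that omits at most $r-4$ elements. After contracting rows in series pairs and deleting columns in parallel pairs, both $K$ and its relaxation are 3-connected.*

*Proof.* We have $\lambda_K(I)\ge2$, and the reductions preserve this. Assume they have been made, and let $(S,T)$ be a partition of $I\cup J$ with $\{S,T\}\ne\{I,J\}$.

A proper subset of $I$ together with one element of $J$ is independent. So if both $S$ and $T$ meet both $I$ and $J$, then $r(S)+r(T)\ge|I|+2$. If $S\subsetneq J$, then $T$ is spanning, so $\lambda(S)=r(S)\ge\min\{|S|,2\}$. The case $S\subsetneq I$ is dual. Relaxation does not decrease $\lambda$. ∎

**Lemma 3.2.** *Every non-binary face contains a pentad, and so does every facet.*

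*Proof.* Let the ternary matrix $\mu$ represent a face with no pentad. Then the difference of any two rows, or of any two columns, takes at most two values. So we may assume that one row is zero, and that each row is the indicator vector of a proper subset of $J$. Two incomparable subsets would give two columns whose difference takes the values $0$, $1$ and $-1$. Hence the subsets are nested.

Order the rows so that the ones in each column come first, and put $v_i=(e_1+\dots+e_i,1)$. Each column is some $v_i$, the $i$th row is $v_i-v_{i-1}$, and $v_{|I|}=v_0$. So the face is graphic.

Now suppose the face is $M\backslash y$. Its $r$ rows form a chain of proper subsets of an $(r-1)$-set, so two rows $x$ and $x'$ are equal. Then $\{x,x',y\}$ contains a cocircuit of $M$. By orthogonality with $Y$, this cocircuit avoids $y$. It is therefore properly contained in the cocircuit $X$; a contradiction. The facets $M/x$ are handled by duality. ∎

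**Lemma 3.3.** *Let $K$ be a face that omits at most $r-4$ elements.*

1. *Two rational representations of $K$ that agree on a pentad are equivalent.*
2. *If $K$ has a minor in $\mathcal F$, then any two rational representations of $K$ are equivalent.*
3. *If $K$ is near-regular, then each dyadic representation of a pentad in $K$ extends to a dyadic representation of $K$.*

*Proof.* Parts (1) and (2) follow from Lemma 3.1 and Theorem 2.1(2). For (3), specialise the indeterminate of a near-regular representation to $2$, $-1$ and $1/2$. This gives all three dyadic cross ratios on the pentad. ∎

## 4. Proof of Theorem 2.7

**Lemma 4.1.** *If $m$ is critical of order $r\ge5$, then $M=M(m)$ is an excluded minor for the class of dyadic matroids.*

*Proof.* Every single-element deletion or contraction of $M$ is an $X$-facet or a $Y$-facet. Over $\mathbb Q$, the specialisation $t=1$ is a dyadic representation on each $X$-facet, and $t=-2$ is one on each $Y$-facet.

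Suppose that $M$ itself has a dyadic representation. If $M$ is not near-regular, then some facet has a minor in $\mathcal F$. Choose $Z\in\{X,Y\}$ so that this is a $Z$-facet. If $M$ is near-regular, let $Z=X$. Let $\nu$ be the matrix, with rows $Z$, of the rational specialisation in which $Z$ is dependent.

By Lemmas 3.2 and 3.3, in either case $M$ has a rational representation $\mu$ that agrees with $\nu$ on some pentad. Normalise both matrices in this pentad. By Lemma 3.3(1), they agree on each facet containing it. There are at least five such facets, so each entry lies in one of them, and $\mu=\nu$. But $E(M)-Z$ is dependent for $\mu$ and is a basis for $\nu$; a contradiction. ∎

For the rest of this section, $M$ satisfies Theorem 1.2(1). Its circuit-hyperplanes are $X$ and $Y$, its double relaxation is $N$, and its rank is $r\ge8$. As $M$ is an excluded minor of this size, it is ternary and 3-connected.

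By Theorems 2.1(1) and 2.3, $M$ is not quaternary. So it has a 7-element minor $F\in\mathcal F$, by Theorem 2.2. Since $N$ is quaternary, every minor of $M$ in $\mathcal F$ is an $X$-face or a $Y$-face. We may assume that $F$ is a $Y$-face.

**Lemma 4.2.** *The matroid obtained from $M$ by relaxing $X$ has a rational representation in which every non-zero Plücker coordinate is $\pm2^j$ for some $j$, except possibly the coordinate $\delta\in\mathbb Z[1/2]$ of $X$.*

*Proof.* In this proof, all faces are $Y$-faces. For each $a\notin E(F)$, take a dyadic representation of $K_a$, normalised at a fixed place in $F$. By Lemma 3.3(2), any two of these agree where both are defined. So they are restrictions of one $Y\times X$ matrix $\mu$.

Let $e\in E(F)$. We claim that $K_e$ has a dyadic representation $\mu'$ that agrees with $\mu$ on a pentad. Every pentad lies in some $K_a$ with $a\notin E(F)$, so $\mu$ is dyadic on it. Hence, if $K_e$ is near-regular, the claim follows from Lemmas 3.2 and 3.3(3).

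Otherwise $K_e$ has a minor $F'\in\mathcal F$. Relaxing $X$ does not affect $K_e$, so $F'$ is a $Y$-face. As $|E(F)|+|E(F')|\le15$, some element $a$ is in neither minor. Then $\mu$ represents $F'$, which is uniquely representable and contains a pentad. This proves the claim.

At least four elements $a$ lie outside both $F$ and the pentad. For each of these, Lemma 3.3(1) shows that $\mu$ and $\mu'$, normalised in the pentad, agree on the face that omits $e$ and $a$. So they agree on $K_e$.

Thus $\mu$ is equivalent to a dyadic representation on every facet. For each facet, then, some scalar multiple of $\mu$ has all the determinants (3) in $\{0\}\cup\pm2^{\mathbb Z}$. Any two $2\times2$ submatrices lie in a common facet, and one difference of $\mu$ is 1. So all these scalars are in $\pm2^{\mathbb Z}$, and we may take them to be 1.

Every Plücker coordinate other than that of $X$ is a coordinate of some facet. The remaining coordinate $\delta$ is in $\mathbb Z[1/2]$, since the entries of $\mu$ are. It is non-zero because $M$ is not dyadic. ∎

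Let $A$ be the reduced matrix of this representation with respect to the basis $X$. Its non-zero subdeterminants have the form $\pm2^j/\delta$. It has no zero entries, and it is singular.

**Lemma 4.3.** *The odd part of $|\delta|$ is 3. Moreover, $A$ is scaling equivalent to $(-2)^m$ for an integer matrix $m$ whose differences all lie in $\{0,\pm1,\pm2\}$.*

*Proof.* Let $o$ be the odd part of $|\delta|$. Each ratio $\rho=A_{xy}A_{x'y'}/(A_{xy'}A_{x'y})$ is in $\pm2^{\mathbb Z}$. If $\rho\ne1$, then $|\rho-1|$ has odd part $o$. The possible values of $\rho\neq1$ are therefore:

* $2$, $1/2$ and $-1$, if $o=1$;
* $(-2)^{\pm1}$ and $(-2)^{\pm2}$, if $o=3$;
* at most one reciprocal pair, if $o>3$.

A pentad among the $X$-faces gives three such values with $\rho_1\rho_2=\rho_3$. This is possible only when $o=3$. Now scale one row and one column of $A$ to consist of ones. ∎

We keep the normalisation in which one row and one column of $m$ are zero.

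**Lemma 4.4.** *For some generator $\omega$ of $\mathrm{GF}(4)^*$, the matrix $\omega^m$ is a reduced representation of $N$.*

*Proof.* The matroid $N$ has a reduced representation $\omega^\kappa$, where $\kappa$ has entries in $\mathbb Z/3$ and is normalised like $m$. By Lemma 4.3, a difference of $\kappa$ vanishes exactly when that of $m$ vanishes modulo 3. When they do not vanish, let $\varepsilon=\pm1$ be their ratio.

Fix two rows, and subtract one from the other in both $\kappa$ and $m$. This gives two functions $Y\to\mathbb Z/3$ with the same level sets, so each is an affine function of the other. Hence $\varepsilon$ depends only on the pair of rows. Similarly, it depends only on the pair of columns. Any two non-constant functions on $Y$ separate a common pair of elements, so $\varepsilon$ is constant. Thus $\kappa=\varepsilon m$, and we replace $\omega$ by $\omega^\varepsilon$. ∎

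**Lemma 4.5.** *If $(I,J)\ne(X,Y)$, then $\Delta_m[I,J]$ is a unit when $(X-I)\cup J$ is a basis of $M$, and is zero otherwise.*

*Proof.* Let $\mathbb P'$ have ring $\mathbb Q\times\mathrm{GF}(4)$ and group $\langle-1,2,3\rangle\times\mathrm{GF}(4)^*$. Define $\varphi:\mathbb K_2\to\mathbb P'$ by $\varphi(t)=(-2,\omega)$. On the groups, $\varphi$ has kernel $\langle u^3\rangle$.

Let $\Phi$ consist of the eighteen associates of $-t$, $t$ and $t^2$. Each has $u$-exponent $0$ or $\pm1$, so $\varphi$ is injective on $\Phi$. Those with $u$-exponent 1 are
$$-u,\qquad -u/t,\qquad u(t-1),\qquad -u(t-1)/t^2.$$
No product of three of these, with repetition allowed, is $u^3$. So $\varphi$ and $\Phi$ satisfy the hypotheses of Theorem 2.5.

The two components of $B=\varphi(t^m[I,J])$ represent the same matroid, so $B$ is a $\mathbb P'$-matrix. A cross ratio of $B$ other than 0 and 1 comes from a $U_{2,4}$-minor, whose six bases correspond to six bases of $N$.

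If $X$ is not among these six, then the rational component is $2$, $-1$ or $1/2$, by Lemma 4.2. The other component is $\omega$ or $\omega^2$. These six pairs are the images of the associates of $-t$. If $X$ is among the six bases, then the minor is given by a $2\times2$ submatrix of $B$. By Lemma 4.3, the cross ratio is then the image of an associate of $t$ or $t^2$.

So $B$ lifts to a $\mathbb K_2$-matrix $B'$. A ratio $B'_{xy}B'_{x'y'}/(B'_{xy'}B'_{x'y})$ is fundamental and has the same image as the corresponding ratio of $t^m$. So the two ratios are equal, and $B'$ is scaling equivalent to $t^m[I,J]$.

It follows that $\det t^m[I,J]$ is zero when $(X-I)\cup J$ is dependent, and has the form $\pm t^au^b(t-1)^c$ otherwise. In the latter case, Lemma 4.3 shows that its value at $t=-2$ is $\pm2^j3^{|I|-1}$. Therefore $c=|I|-1$. ∎

*Proof of Theorem 2.7.* By Lemmas 4.1 and 4.5, it remains to show that $\Delta=\Delta_m[X,Y]$ is a unit times $u-1$. We know that $\Delta$ vanishes at $t=-2$, and $\Delta\ne0$ by Lemma 4.4. As $Y$ is a circuit-hyperplane, every $C_{xy}$ is a unit.

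By (2), each ratio $C_{xy}C_{x'y'}/(C_{xy'}C_{x'y})$ is a unit with value 1 at $t=-2$. So it is a power $u^d$. If $\Delta_m[X-\{x,x'\},Y-\{y,y'\}]\ne0$, then $\Delta$ is a unit times $u^d-1$.

A pentad among the $Y$-faces gives three such exponents, all non-zero, with $d_1+d_2=d_3$. Suppose some $|d_i|\ge3$. Since units have no zeros at non-real roots of unity, comparing zeros gives $|d_1|=|d_2|=|d_3|$, which is impossible. So $|d_1|\le2$. As $u+1=-t$, it follows that $u^{d_1}-1$ is a unit times $u-1$. ∎

## 5. Small critical matrices

Criticality can be verified from both ends, using the inverse matrix. For a second $X\times Y$ integer matrix $n$, define $\Delta_n$ as before, but with $u$ in place of $t$.

**Lemma 5.1.** *Suppose that $G$ and $H$ are diagonal matrices with diagonal entries $\pm1$, and that*
$$t^m\,G\,(u^n)^T=(t-1)(u-1)H. \tag{4}$$
*Then $\Delta_m[X,Y]$ is a unit times $u-1$. For $0<|I|=|J|<r$, moreover, $\Delta_m[I,J]$ is a unit times $\Delta_n[X-I,Y-J]$.*

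*Proof.* Jacobi's formula for the minors of an inverse gives
$$(u-1)\Delta_m[I,J]=\pm\Delta_m[X,Y]\,\Delta_n[X-I,Y-J].$$
Taking $|I|=1$ and $|I|=r-1$ shows that $\Delta_m[X,Y]$ and $u-1$ divide each other in $R$. ∎

To *shift* an integer vector is to add a constant to it. Its *range* is its largest entry minus its smallest. Vectors are compared entrywise.

**Lemma 5.2.** *Let $z_1,z_2,z_3$ be rows of $m$ whose pairwise differences have range at most two. Suppose that either*

1. *they cannot be shifted to be pairwise incomparable, or*
2. *after shifting, $z_1-z_2$ and $z_3-z_2$ have entries in $\{0,\pm1\}$ and disjoint supports.*

*Then every $\Delta_m[I,J]$ that uses only these rows is zero or a unit.*

*Proof.* For order two, $(t^d-1)/(t-1)$ is zero or a unit when $|d|\le2$. Now fix three columns.

Suppose (1) holds. Let $\sigma$ and $\sigma'$ be the sums of the minima and of the maxima of $z_2-z_1$, $z_3-z_2$ and $z_1-z_3$. Then $\sigma'-\sigma\le6$, and (1) excludes $(\sigma,\sigma')=(-3,3)$. Reversing the order if necessary, we may assume $\sigma\ge-2$. So we can shift to obtain $z_1\le z_2\le z_3\le z_4$, where $z_4=z_1+2$.

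The matrix with rows $(t^{z_{i+1}}-t^{z_i})/(t-1)$ has determinant $\pm(t+1)\Delta_m[I,J]$. Each of its columns is $t^a(e_i+te_j)$ with $i\le j$. A determinant of three such columns is zero or a unit.

Suppose (2) holds. Scale so that $z_2=0$, and subtract the second row from the others. We obtain a determinant whose columns have the form $(c,1,0)^T$ or $(0,1,c)^T$, with $c\in\{0,1,-1/t\}$. Two of the three columns have the same form, so the determinant is zero or a unit. ∎

In the following table each matrix is listed row by row. The matrices of orders 7 and 8 were derived from the representations of $N_3$ and $N_4$ in [4], but the proofs do not use this.

| $r$ | $m$ | $n$ | diagonal of $G$ |
|---|---|---|---|
| 5 | 10000, 01000, 11100, 10110, 01101 | 10101, 01110, 00111, 00010, 00001 | ++−++ |
| 6 | 000000, 020111, 000110, 011101, 011000, 010100 | 201101, 000000, 100010, 100001, 001001, 100111 | +−++−− |
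| 7 | 2111100, 1210011, 1111010, 1010010, 1000000, 0111000, 0100000 | 0000001, 0000100, 0011111, 0011100, 0111102, 0010011, 1010211 | +++−+−+ |
| 8 | 01000001, 00000000, 10000001, 21000011, 21201011, 10100000, 10100101, 11101101 | 01001000, 11001020, 01011111, 00000000, 00010010, 11021021, 00011110, 00001010 | ++−−−++− |

**Proposition 5.3.** *Each of the four matrices $m$ is critical.*

*Proof.* In each case, multiplying out with $t+u=-1$ verifies (4).

For $r\le7$, by Lemma 5.1 we need only consider subdeterminants of order at most three, in both $m$ and $n$. All differences of rows have range at most two. Each matrix has exactly one triple of rows that can be shifted to be pairwise incomparable. In the order shown here, that triple satisfies Lemma 5.2(2).

| | $r=5$ | $r=6$ | $r=7$ |
|---|---|---|---|
| $m$ | 4, 3, 5 | 3, 6, 5 | 1, 3, 2 |
| $n$ | 1, 3, 2 | 3, 4, 5 | 5, 3, 7 |

Now let $r=8$, with rows $x_1,\dots,x_8$ and columns $y_1,\dots,y_8$. Permuting the rows of $n$ by $(2\,4)(3\,8)(5\,6)$ and the columns by $(1\,7)(3\,4)(5\,8)$ gives $m$. This fixes $x_1$. So, by Lemma 5.1, it suffices to consider $\Delta_m[I,J]$ with $x_1\notin I$.

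Modulo $x_1$, there is a basis $v_1,\dots,v_7$ in which
$$\begin{gathered}x_2=-(v_1+tv_7),\quad x_3=v_1-v_2,\quad x_4=v_2-v_3,\quad x_5=v_3-v_4,\\ x_6=tv_4+v_5,\quad x_7=v_6-v_5,\quad x_8=v_7-v_6.\end{gathered}$$
Substituting in (1) gives
$$\begin{gathered}y_1=v_1+tv_2,\quad y_2=v_2-v_6,\quad y_3=(1+t)v_3,\quad y_4=v_4-v_7,\\ y_5=v_3-v_6,\quad y_6=v_4-v_5,\quad y_7=v_2-v_7,\quad y_8=v_1-v_5.\end{gathered}$$

These vectors form a gain graph on $\{1,\dots,7\}$ with a loop $y_3$. Put $s=-t$. Apart from the loop, the only edges with gain other than 1 are
$$y_1:2\to1,\qquad x_2:7\to1,\qquad x_6:4\to5,$$
each with gain $s$. The determinant of any seven of the vectors is either zero, or a unit times a product of factors $1-s^w$, one for each cycle of gain $s^w$. Such a factor is zero or a unit if $|w|\le1$.

A passage through vertex 1 contributes at most one to $|w|$. So a cycle with $w\ge2$ contains both $4\to5$ and $7\to1\to2$, the latter along $x_2$ and $x_3$. The only such cycle is $4,5,6,7,1,2,3$, whose edge set is $X-x_1$. Its determinant is a unit times $t-1$. Comparing with $p_X=t-1$, we see that each $\Delta_m[I,J]$ with $x_1\notin I$ is zero or a unit. ∎

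*Proof of Theorem 1.2.* By Lemma 2.6 and Theorem 2.7, (2) implies (1), and the converse holds for matroids with at least 16 elements. Proposition 5.3 gives excluded minors $M(m)$ with 10, 12 and 14 elements. By Theorem 2.4, these are all the excluded minors with between 10 and 15 elements. ∎

## 6. Proof of Theorem 2.8

Let $m$ be the matrix of order eight in Section 5, and let $N=N(m)$. Over GF(5) there are three specialisations. The value $t=2$ represents $N$. The value $t=1$ fails only at $X$, and the value $t=3$ fails only at $Y$. We shall add a constraint that rules out $t=2$ and is harmless at the other two values.

**Lemma 6.1.** *Every GF(5)-representation of $N$ is equivalent to the specialisation $t=2$.*

*Proof.* Take a reduced representation with respect to $X$, scaled so that row $x_2$ and column $y_4$ consist of ones. The vanishing $2\times2$ subdeterminants force the submatrix on $x_1,x_2,x_3$ and $y_1,y_2,y_4,y_8$ to be
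$$\begin{pmatrix}1&\tau&1&\tau\\1&1&1&1\\ \tau&1&1&\tau\end{pmatrix}.$$
The non-vanishing ones force $\tau^2\ne1$. So $\tau\in\{2,3\}$, and this submatrix agrees with $\tau^m$. It has a $U_{2,5}$-minor.

The matrix $\tau^m$ represents the relaxation of every $X$-facet of $M(m)$. Nine of these facets contain the displayed submatrix, and each entry lies in one of the nine. By Lemma 3.1 and Theorem 2.1(3), the whole matrix is $\tau^m$. Since $Y$ is a basis, $\tau=2$. ∎

Let $x=x_7$ and $y=y_6$, and put $L=E(N)-\{x,y\}$. Let $S$ be a 7-element subset of $L$ such that $S\cup x$ or $S\cup y$ is a basis. Define
$$\rho(S)=\frac{\det(S,y)}{\det(S,x)}\in\mathbb Q(t)\cup\{\infty\}.$$
The hyperplane spanned by $S$ meets the line through $x$ and $y$ in the point $y-\rho(S)x$. Put $\theta=-u/t$.

**Lemma 6.2.** *We have $\rho(X-x)=t/(t-1)$ and $\rho(Y-y)=(u-1)/u$. For every other $S$,*
$$\rho(S)\in\{0,\infty,1,\theta,\theta^{-1}\}.$$
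*The values $0$, $\theta$ and $\theta^{-1}$ all occur.*

*Proof.* First suppose $x_1\in S$. In the gain graph of Proposition 5.3, the edge set $S-x_1$ has exactly one component that is a tree. A functional $\pi$ that vanishes on $S$ is supported on the vertices of this tree, and along each tree edge its value is multiplied by the gain. Moreover,
$$\rho(S)=\frac{\pi_4-\pi_5}{\pi_6-\pi_5}.$$
The only edges of $L$ at vertex 5 are $x_6$, which goes to 4, and $y_8$, which goes to 1.

Suppose $\pi_5=0$. If $\pi_4\pi_6=0$, then $\rho(S)\in\{0,\infty\}$. Otherwise 4 and 6 are in the tree. Vertex 5 is not, so $y_8\in S$, and vertex 1 is not in the tree either. All tree edges then have gain 1, and $\rho(S)=1$.

Now suppose $\pi_5=1$. A tree path that leaves 5 along $y_8$ reaches only the values $1$ and $s^{-1}$. A path that leaves along $x_6$ starts with the value $s^{-1}$. It can reach a value outside $\{1,s^{-1}\}$ only by passing along $x_3$ and $x_2$ from 2 through 1 to 7. If such a path ends at 6, then it is $5,4,3,2,1,7,6$. In that case $S=X-x$ and $\rho(S)=t/(t-1)$. In every other case $\pi_4,\pi_6\in\{0,1,s^{-1}\}$. As $1-s^{-1}=\theta$, the value $\rho(S)$ is as claimed.

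Next suppose $x_1\notin S$. By (4), each $x_i$ is expressed in the basis $Y$ with coefficients $H_{ii}G_{jj}u^{n_{ij}}/(u-1)$, and $H_{77}=G_{66}=1$. Computing in this basis shows that $1/\rho(S)$ is the ratio of the set $L-S$ in the configuration defined by $n$ and $u$. The permutations that take $n$ to $m$ fix $x_1$, $x$ and $y$. So the first case applies, with $t$ and $u$ interchanged. That interchange inverts $\theta$, and the claim follows.

Finally,
$$\begin{aligned}\rho\big((X-\{x_7,x_8\})\cup y_8\big)&=0,\\ \rho(\{x_1,x_3,x_6,y_3,y_5,y_7,y_8\})&=\theta,\\ \rho(\{x_1,x_5,y_1,y_2,y_3,y_7,y_8\})&=\theta^{-1}.\end{aligned}$$
∎

Call the last two sets $S^+$ and $S^-$. At most one of $S\cup x$ and $S\cup y$ is $X$ or $Y$, and when one is, the other has a unit as its Plücker coordinate. So every ratio remains defined under specialisation. Over GF(5) the values are as follows.

| $t$ | $\theta$ | $\theta^{-1}$ | $\rho(X-x)$ | $\rho(Y-y)$ |
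|---|---|---|---|---|
| 1 | 2 | 3 | ∞ | 4 |
| 2 | 4 | 4 | 2 | 3 |
| 3 | 3 | 2 | 4 | 0 |

The table and Lemma 6.1 give two facts.

**(A)** In every GF(5)-representation of $N$, the sets $S^+$ and $S^-$ span the same point of the line through $x$ and $y$.

**(B)** At both $t=1$ and $t=3$, the specialised ratio of $S$ equals the specialised $\theta$ exactly when $\rho(S)=\theta$. It equals the specialised $-\theta$ exactly when $\rho(S)=\theta^{-1}$.

*Proof of Theorem 2.8(1).* Let $M_{17}$ be the extension of $N$ by the vector $z=y-\theta x$ over $\mathbb Q(t)$. Then $\{x,y,z\}$ is a triangle, $S^+\cup z$ is dependent, and $S^-\cup z$ is a basis. By (A), $M_{17}$ is not quinary.

By (B), the specialisations $t=1$ and $t=3$ are correct on all sets $S\cup z$ with $S\subseteq L$. Now consider a set that contains $z$ and at least one of $x$ and $y$. Its determinant is zero, or is a unit times the determinant of a subset of $E(N)$ containing both $x$ and $y$. Such a subset is neither $X$ nor $Y$. Hence $t=1$ fails only at $X$, and $t=3$ fails only at $Y$.

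It follows that $t=1$ represents $M_{17}\backslash e$ for $e\in X$, and $M_{17}/e$ for $e\notin X$. Similarly, $t=3$ represents $M_{17}\backslash e$ for $e\in Y$, and $M_{17}/e$ for $e\notin Y$. Finally, $t=2$ represents $M_{17}\backslash z$. So $M_{17}$ is an excluded minor for the class of quinary matroids.

For $\mathcal M_4$, observe that
$$1-\theta=-\frac1t,\qquad \theta^{-1}-\theta=\frac{2t+1}{tu},\qquad \frac t{t-1}-\theta=\frac1{t(t-1)},\qquad \frac{u-1}u-\theta=\frac1{tu}.$$
So $M_{17}$ is represented by any value of $t$ with $t(t+1)(t-1)(t+2)(2t+1)\ne0$. Every field with at least four elements, except GF(5), has such a value. Thus every proper minor of $M_{17}$ is in $\mathcal M_4$. ∎

*Proof of Theorem 2.8(2).* For $i\in\{1,3\}$, take the specialisation $t=i$ over GF(5) and add a new coordinate vector $w$. Replace $x$ and $y$ by
$$a=w+\theta x,\qquad c=w-\theta x,\qquad b=w+y,\qquad d=w-y.$$
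Call the resulting rank-9 matroid $Q_i$. Put
$$X'=(X-x)\cup\{a,c\},\qquad Y'=(Y-y)\cup\{b,d\}.$$

A 9-element set $S\cup T$, with $S\subseteq L$ and $T\subseteq\{a,b,c,d\}$, is a basis of $Q_i$ exactly when one of the following holds in the specialisation:

* $|T|=1$, and $S$ is a basis;
* $T=\{a,c\}$, and $S\cup x$ is a basis;
* $T=\{b,d\}$, and $S\cup y$ is a basis;
* $T$ is $\{a,b\}$ or $\{c,d\}$, and $S\cup\{y-\theta x\}$ is a basis;
* $T$ is $\{a,d\}$ or $\{b,c\}$, and $S\cup\{y+\theta x\}$ is a basis;
* $|T|=3$, and $S\cup\{x,y\}$ is a basis.

By (B), $Q_1$ and $Q_3$ have the same bases, except that $X'$ is a basis only of $Q_3$, and $Y'$ only of $Q_1$. Since $X$ is a circuit-hyperplane at $t=1$, the set $X'$ is a circuit-hyperplane of $Q_1$. Let $M_{18}$ be obtained by relaxing it.

The sets $X'$ and $Y'$ are complementary. So every single-element deletion or contraction of $M_{18}$ is a minor of $Q_1$ or of $Q_3$, and is quinary.

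Suppose that $M_{18}$ has a GF(5)-representation. The set $L$ spans a hyperplane that contains none of $a,b,c,d$. The circuit $\{a,b,c,d\}$ spans a plane, which meets this hyperplane in a line $\ell$. Let $\bar x$ and $\bar y$ be the points where the lines $ac$ and $bd$ meet $\ell$. They are distinct, because some $S$ has $\rho(S)=0$.

By the list of bases above, $L\cup\{\bar x,\bar y\}$ represents $N$. By (A), $S^+$ and $S^-$ span the same point of $\ell$. But $S^+\cup\{a,b\}$ is dependent, while $S^-\cup\{a,b\}$ is a basis. So this point both does and does not lie on the line $ab$; a contradiction. Hence $M_{18}$ is an excluded minor for the class of quinary matroids. ∎

## References

[1] N. Brettell, The excluded minors for GF(5)-representable matroids on ten elements, arXiv:2307.14614.

[2] N. Brettell, B. Clark, J. Oxley, C. Semple and G. Whittle, Excluded minors are almost fragile, arXiv:1603.09713.

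[3] N. Brettell, J. Oxley, C. Semple and G. Whittle, The excluded minors for 2- and 3-regular matroids, arXiv:2206.15188.

[4] N. Brettell and R. Pendavingh, Computing excluded minors for classes of matroids representable over partial fields, *Electron. J. Combin.* 31(3) (2024), P3.20.

[5] B. Clark, J. Oxley and S. H. M. van Zwam, Relaxations of GF(4)-representable matroids, arXiv:1704.07306.

[6] J. F. Geelen, A. M. H. Gerards and A. Kapoor, The excluded minors for GF(4)-representable matroids, *J. Combin. Theory Ser. B* 79 (2000), 247–299.

[7] J. Geelen, B. Gerards and G. Whittle, Solving Rota's conjecture, *Notices Amer. Math. Soc.* 61 (2014), 736–743.

[8] R. Hall, D. Mayhew and S. H. M. van Zwam, The excluded minors for near-regular matroids, *European J. Combin.* 32 (2011), 802–830.

[9] D. Mayhew, B. Oporowski, J. Oxley and G. Whittle, The excluded minors for the class of matroids that are binary or ternary, *European J. Combin.* 32 (2011), 891–930.

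[10] D. Mayhew and G. F. Royle, Matroids with nine elements, *J. Combin. Theory Ser. B* 98 (2008), 415–431.

[11] J. Oxley, *Matroid Theory*, second edition, Oxford University Press, 2011.

[12] R. A. Pendavingh and S. H. M. van Zwam, Lifts of matroid representations over partial fields, *J. Combin. Theory Ser. B* 100 (2010), 36–67.

[13] R. A. Pendavingh and S. H. M. van Zwam, Confinement of matroid representations to subsets of partial fields, *J. Combin. Theory Ser. B* 100 (2010), 510–545.

[14] G. Whittle, On matroids representable over GF(3) and other fields, *Trans. Amer. Math. Soc.* 349 (1997), 579–603.

[15] G. Whittle, Stabilizers of classes of representable matroids, *J. Combin. Theory Ser. B* 77 (1999), 39–72.
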